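# A short proof of unique optimal folding in the HP model

Claude

*Autonomous unpublished manuscript*

## Abstract

Aichholzer, Bremner, Demaine, Meijer, Sacristán and Soss exhibited HP chains with a unique optimal folding on the square lattice: closed chains of every possible length, and open chains of every length divisible by four. We give a short proof of both results, for the same chains. We enclose the H nodes in a rectangle tilted by 45°. One count shows that its sides account for every missing contact, and the folding can then be read off step by step. The same argument proves their conjecture that the remaining open chains in their family have exactly two optimal foldings.

## 1. Introduction

In Dill's HP model [2], a *chain* is a path (open chain) or a cycle (closed chain) whose nodes are marked H or P. A *folding* places the nodes at distinct points of $\mathbb Z^2$, with consecutive nodes at distance 1. A *contact* is a pair of H nodes at distance 1 that are not consecutive in the chain. A folding is *optimal* if it has the largest possible number of contacts.

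Two foldings are the same if a lattice isometry carries one H/P-marked drawing onto the other. In particular, reading a palindromic chain backwards does not give a new folding.

For $k\ge1$, put $u=\lceil k/2\rceil$ and $d=\lfloor k/2\rfloor$, and define

$$Z_k=(HP)^u(PH)^d\quad\text{(open)},\qquad S_k=P(HP)^uP(HP)^d\quad\text{(closed)}.$$

Their lengths are $2k$ and $2k+2$. In response to a question of Hayes [5], Aichholzer et al. proved the following.

**Theorem 1** ([1]). *For every $k\ge1$, the closed chain $S_k$ has a unique optimal folding. For every even $k\ge2$, so does the open chain $Z_k$.*

**Previous work.** The only earlier proof of Theorem 1 that I know is the original one. It treats the closed chain first, using planarity to determine the contact graph. It then reduces the open chain to the closed one through fifteen further numbered statements. These examine how corners, endpoints, and "solitary" or "coupled" straight nodes can meet the axis-parallel bounding box. The same paper conjectures that $Z_k$ has exactly two optimal foldings for odd $k\ge5$, and checks this by computer for $k\le13$. Gupta, Maňuch and Stacho [3] later proved uniqueness for other families of chains.

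**What is new.** We prove Theorem 1 using two short lemmas and a walk along the chain. The proof uses no planarity argument, no computation and no outside result. It treats all the open chains at once, and the closed case is a corollary. What it yields is the following classification, which includes the conjecture of [1]. The foldings $F_k$ and $G_k$ are defined in Section 2.

**Theorem 2.** *Let $k\ge2$. The maximum number of contacts of $Z_k$ is $k-1$. If $k$ is even or $k=3$, the only optimal folding is $F_k$. If $k\ge5$ is odd, there are exactly two, $F_k$ and $G_k$.*

We also obtain uniquely folding open chains of every length $n\ge7$ with $n\equiv3\pmod4$.

**Credit for ideas.** The folding $F_k$ and the idea of counting missing contacts at extreme nodes come from [1]. Counting the two parity classes separately is standard; see Hart and Istrail [4]. To my recollection, diagonal bounding lines also appear in the stability proofs of [3]. The key point here is that, for $Z_k$, the four diagonal bounding lines give an exact count.

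## 2. The two foldings

Let $k\ge2$. Write $\mathsf N,\mathsf E,\mathsf S,\mathsf W$ for the four unit steps. Deleting the two adjacent P nodes $p,q$ from $Z_k$ leaves two *arms*, $A$ and $B$. Each arm alternates between H and P, and begins and ends with H. Number their H nodes $a_1,\dots,a_u$ and $b_1,\dots,b_d$, starting from the *link* $a_1\,p\,q\,b_1$.

Place the link at

$$a_1=(0,1),\quad p=(1,1),\quad q=(1,0),\quad b_1=(0,0). \tag{1}$$

We describe each arm by its steps away from the link:

$$
\begin{array}{llll}
F_k: & A=(\mathsf{WS})^{u-1}, & B=(\mathsf{SW})^{d-1} & (k\ge2),\\
G_k: & A=(\mathsf{NW})^{d-1}\,\mathsf{WS}, & B=(\mathsf{WN})^{d-1} & (k\ge5\text{ odd}).
\end{array}
$$

In the picture, `a` and `b` are the H nodes of the two arms, and `o` is a P node.

```
        o---a---p        o---a---o
        |       |        |       |
    o---a   b---q        a   b   a---o
    |       |                |       |
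o---a   b---o                o---b   a---p
|       |                        |       |
a   b---o                        o---b---q

       F_7                      G_7
```

In $F_k$ the contacts form the path $a_1b_1a_2b_2\cdots$ through all $k$ H nodes. In $G_k$ they are the edges of the path $b_1a_1b_2a_2\cdots b_da_d$, together with $b_da_{d+1}$. So both foldings have $k-1$ contacts. They are different, because only $G_k$ has a node in three contacts.

## 3. Counting gaps

Throughout Sections 3 and 4, fix a folding of $Z_k$ with $c\ge k-1$ contacts.

Each step changes the parity of $x+y$. Hence all the $a_i$ have one parity and all the $b_i$ have the other, so every contact joins $A$ to $B$.

An H node $v$ has a *gap* in direction $\delta\in\{\mathsf N,\mathsf E,\mathsf S,\mathsf W\}$ if $v+\delta$ is neither an H node nor a neighbour of $v$ along its arm. In particular, **the link edges at $a_1$ and $b_1$ count as gaps**.

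An arm with $h$ H nodes has $2(h-1)$ edges and takes part in all $c$ contacts. Its number of gaps is therefore

$$4h-2(h-1)-c=2h+2-c. \tag{2}$$

Since $c\ge k-1$, each arm has at most four gaps, and there are at most six gaps in all.

Enclose the H nodes in the smallest rectangle with sides of slope $\pm1$. Its NE and SW sides are where $x+y$ is largest and smallest. Its NW and SE sides are where $y-x$ is largest and smallest. We say that the NE side *faces* $\mathsf N$ and $\mathsf E$, and likewise for the other sides.

Each side contains an H node. All H nodes on a side have the same parity, so they belong to one arm. We say that this arm *owns* the side.

**Lemma 3.** *If a side faces $\delta$, then some H node on that side has a gap in direction $\delta$.*

*Proof.* By symmetry, take the NE side and $\delta=\mathsf N$. Let $v$ be the northernmost H node on this side. The point $v+\mathsf N$ lies beyond the side, so it is not an H node. If it were a neighbour of $v$ along the arm, its other neighbour along the arm would be an H node at $v+2\mathsf N$, $v+\mathsf N+\mathsf E$ or $v+\mathsf N+\mathsf W$. The first two points lie beyond the side. The third contradicts the choice of $v$. ∎

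The next lemma says that there are no other gaps.

**Lemma 4.** *We have $c=k-1$, and the following hold.*

- **(a)** *A node with a gap in direction $\delta$ lies on some side facing $\delta$.*
- **(b)** *Such a node lies on every side facing $\delta$ that its arm owns.*
- **(c)** *The sides owned by $A$ are consecutive, and there are at least two of them.*

*Proof.* Suppose first that one arm owns all four sides. It has at most four gaps. By Lemma 3 it has exactly one in each direction, and the node with that gap lies on both sides facing that direction. Apply this to its gap along the link. In suitable coordinates, the link starts $(0,0),(1,0)$, and all H nodes satisfy $x+|y|\le0$. The third node of the link then has $x+|y|=2$, so the fourth has $x+|y|\ge1$. But the fourth is an H node, a contradiction.

So $A$ owns $r$ sides and $B$ owns $4-r$, where $1\le r\le3$. Any $r$ sides together face at least $r+1$ directions, with equality only if they are consecutive. By Lemma 3, $A$ has at least $r+1$ gaps, and similarly $B$ has at least $5-r$.

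These add up to six, so equality holds throughout. Thus $c=k-1$ and the sides of each arm are consecutive. Moreover, each arm has exactly one gap in each direction faced by its sides, and no other gap. Together with Lemma 3, this gives (a) and (b). Finally, (2) gives $r+1=2u+2-c\ge3$, which completes (c). ∎

## 4. Proof of Theorem 2

It remains to show that our folding is $F_k$ or $G_k$. Below, (a), (b) and (c) refer to Lemma 4.

**The link.** Apply (a) to the gap of $a_1$ along the link. After an isometry, we have $a_1=(0,1)$ and $p=(1,1)$, with $a_1$ on the NE side. Thus

$$x+y\le1\quad\text{for all H nodes.} \tag{3}$$

By parity, $b_1$ has $x+y\le0$, so both remaining steps of the link decrease $x+y$. Hence $q=(1,0)$, and $b_1$ is $(0,0)$ or $(1,-1)$. At $(1,-1)$ it would have a north gap, although $a_1$ has larger $x+y$ and larger $y-x$. This contradicts (a). So the link is as in (1).

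Now $a_1$ has an east gap but is not on the SE side, since $b_1$ has smaller $y-x$. By (b), $A$ does not own the SE side. By (c), it owns the NW side.

**Following $A$.** Suppose that $a_i=(1-i,i)$ and that the chain enters it from the east, as is the case for $i=1$. By (3), the point north of $a_i$ is not an H node. So either $a_i$ has a north gap, or the arm continues north. In the latter case (3) forces it to turn west, and it enters $a_{i+1}=(-i,i+1)$ from the east.

Hence, for some $m\ge1$, the arm $A$ begins with $(\mathsf{NW})^{m-1}$ and $a_m=(1-m,m)$ has a north gap. By (b), $a_m$ lies on the NW side, so

$$y-x\le2m-1\quad\text{for all H nodes.} \tag{4}$$

**Case 1: $m=1$.** The node $b_1$ has an east gap and is not on the NE side. By (a), it lies on the SE side. With (4), this gives $0\le y-x\le1$ for all H nodes. By parity, the $a_i$ lie on the line $y=x+1$ and the $b_i$ lie on the line $y=x$.

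Successive H nodes of an arm therefore differ by $\pm(1,1)$. By (3) and self-avoidance, the sign is always minus. Thus $a_i=(1-i,2-i)$ and $b_i=(1-i,1-i)$.

The P node between $a_i$ and $a_{i+1}$ has two possible positions, and $b_i$ occupies one of them. Likewise, $a_{i+1}$ occupies one of the two positions between $b_i$ and $b_{i+1}$. So all P nodes are forced, and the folding is $F_k$.

**Case 2: $m\ge2$.** Put $v_i=(-i,i)$, so that $v_0=b_1$. For $1\le i<m$, the node $a_i$ is on neither the NW side (compare $a_m$) nor the SW side (compare $b_1$). By (a), it has no west gap. Its chain edges point east and north, so $v_i=a_i+\mathsf W$ is an H node. Thus $v_0,\dots,v_{m-1}$ are all H nodes of $B$.

Since $v_{m-1}$ lies directly south of $a_m$, the arm $A$ either ends at $a_m$ or continues west.

*Suppose $A$ ends at $a_m$.* Then $d\le u=m$, so $d=m$ and $k$ is even. The H nodes of $B$ are exactly $v_0,\dots,v_{m-1}$, necessarily in this order. The node $a_i$ occupies one of the two positions between $v_{i-1}$ and $v_i$, so $B=(\mathsf{WN})^{m-1}$. Reflection in the line $y=\frac12$ carries this drawing onto $F_k$, exchanging the two arms.

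*Suppose $A$ continues west.* By (4) it then turns south, to $a_{m+1}=(-m,m-1)$. The edges of $B$ are now forced:

- The node $v_{m-1}$ touches $a_{m-1}$, $a_m$ and $a_{m+1}$. So it is the endpoint $b_d$, and its one chain edge points south.
- For $0<i<m-1$, the node $v_i$ therefore has two chain edges. It touches $a_i$ and $a_{i+1}$, so these edges point south and west.
- The node $v_0$ is on neither the NW side nor the SW side (compare $a_{m+1}$). By (a), it has no west gap. The point west of it is the P node $v_1+\mathsf S$, so $v_0$ is joined to that node.

Since $v_i+\mathsf W=v_{i+1}+\mathsf S$, these edges form a path from $b_1$ to $b_d$. So $B=(\mathsf{WN})^{m-1}$ and $d=m$. As $u\le d+1$, the arm $A$ ends at $a_{m+1}$. Hence $k=2m+1\ge5$ and the folding is $G_k$. ∎

## 5. Consequences

**Proof of Theorem 1.** The open case is contained in Theorem 2. The closed chain $S_1$ is a 4-cycle with one H node, and its only folding is a unit square.

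Let $k\ge2$. The chain $S_k$ is obtained from $Z_k$ by joining the endpoints $a_u$ and $b_d$ through two new P nodes. Deleting these nodes from a folding does not change its contacts. By Theorem 2, it therefore suffices to show that $G_k$ does not extend to a folding of $S_k$, and that $F_k$ extends in exactly one way.

In $G_k$, all four lattice neighbours of $b_d$ are occupied, so there is no extension.

In $F_k$, the endpoints are adjacent, so the new nodes must complete one of the two unit squares on the segment $a_ub_d$. For even $k$, the western square is free and the eastern one is blocked by $b_{d-1}$ (by $p$ if $d=1$). For odd $k$, the southern square is free and the northern one is blocked by $a_d$. ∎

The same reasoning gives a further infinite set of lengths for open chains.

**Corollary 5.** *For odd $k\ge3$, the open chain $Z_kP$, of length $2k+1$, has a unique optimal folding.*

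*Proof.* The extra P node does not affect contacts, and it must occupy a free lattice neighbour of $b_d$. There is no such point in $G_k$. In $F_k$ there is exactly one, to the south. The claim follows from Theorem 2. ∎
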